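\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\FF}{\langle\mathcal F\rangle}
\newcommand{\bx}{\boxtimes}
\newcommand{\cupp}{{\cup}}

\title[Coherence for Frobenius pseudomonoids by cancellation]{Coherence for Frobenius pseudomonoids\\ by cancelling units and cups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the coherence theorem of Dunn and Vicary for Frobenius pseudomonoids. Diagrams without units or cups are coherent by the pentagon equation. A single cancellation argument, applied twice, then adds the units and the cups. The proof needs no auxiliary generators, no machine-checked equations and no earlier coherence theorem for pseudomonoids or dualities.
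\end{abstract}
\maketitle

\section{Introduction}

A Frobenius pseudomonoid is a Frobenius algebra in a monoidal bicategory whose laws hold up to specified isomorphisms. Street~\cite{Street} introduced the notion and related it to $*$-autonomous categories, and it also describes the algebra of planar open cobordisms~\cite{Lauda}. The main result of Dunn and Vicary~\cite{DV} says that these isomorphisms are coherent on tree-shaped diagrams. It is the basis of their surface notation for multiplicative linear logic. We give a simpler proof of this result, which can be checked by hand.

\subsection{Coherence for Frobenius pseudomonoids}

We first recall the presentation used in~\cite{DV}. There is one generating object $C$, and a morphism $C^{\bx n}\to C^{\bx n'}$ is said to have type $n\to n'$. The identity on $C$ is written $1$, and the identity on $C^{\bx n}$ is written $1^n$. Juxtaposition denotes composition of morphisms and whiskering, and $\circ$ denotes vertical composition of 2-morphisms.

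\begin{definition}
The \emph{pseudomonoid presentation} consists of:
\begin{itemize}
\item morphisms $m:2\to1$ and $u:0\to1$;
\item invertible 2-morphisms
\[
\alpha:m(m\bx1)\to m(1\bx m),\qquad \lambda:m(u\bx1)\to1,\qquad \rho:m(1\bx u)\to1;
\]
\item the \emph{pentagon equation} between the two composites
\[
m(m\bx1)(m\bx1^2)\to m(1\bx m)(1^2\bx m),
\]
one made of three associators and the other of two associators and an interchanger;
\item the \emph{triangle equation} $m(\rho\bx1)=m(1\bx\lambda)\circ\alpha(1\bx u\bx1)$.
\end{itemize}
\end{definition}

\begin{definition}
The \emph{Frobenius presentation} $\F$ adds to this:
\begin{itemize}
\item morphisms $f:1\to0$ and $\cupp:0\to2$, where we abbreviate $e=fm:2\to0$;
\item invertible 2-morphisms
\[
\mu:(e\bx1)(1\bx\cupp)\to1,\qquad \nu:(1\bx e)(\cupp\bx1)\to1;
\]
\item the \emph{swallowtail equations}
\[
(1\bx\mu)\cupp=(\nu\bx1)\cupp\circ(1\bx e\bx1)\Sigma,\qquad
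e(\mu\bx1)=e(1\bx\nu)\circ\Sigma'(1\bx\cupp\bx1),
\]
in which $\Sigma$ interchanges the two cups and $\Sigma'$ the two copies of $e$.
\end{itemize}
\end{definition}

Let $\FF$ be the free monoidal bicategory on $\F$. All its 2-morphisms are invertible.

\begin{theorem}[Coherence for Frobenius pseudomonoids]\label{thm:main}
Suppose that the string diagram of a 1-morphism $X$ of $\FF$ is connected, acyclic and has nonempty boundary, or more generally that each of its components has these properties. Then any two 2-morphisms $P,Q:X\to Y$ are equal.
\end{theorem}

The first case is the theorem of~\cite{DV}. The extension to forests is what makes an induction on height possible, because the top part of a tree is usually disconnected.

Our strategy is to bend all boundary wires downwards and then normalize from the top down. The generators $m$ and $f$ cause no trouble. The two generators without inputs, $u$ and $\cupp$, behave alike. Each can be cancelled against what lies above it, to the left or to the right. The two directions agree by the triangle equation for $u$, and by a swallowtail equation for $\cupp$. So one argument deals with both.

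\subsection{Related work}

The proof in~\cite{DV} goes in a different direction, rotating the vertices of a diagram until only pseudomonoid data remain. It enlarges $\F$ by one morphism and eleven 2-morphisms, and relies on fourteen equations verified in the proof assistant \emph{Globular}. It proves coherence for snake moves by a nested induction with twenty-four cases, and ends by invoking coherence for pseudomonoids~\cite{Lack}. None of these steps is needed here. We do keep two of its ideas: bending boundary wires, and using interchangers to bring together a pair that is to be cancelled.

Dunn and Vicary note that the theorem should also follow from the Morse-theoretic work of Kerler and Lyubashenko~\cite{KL} and Lauda~\cite{Lauda}. Forest and Mimram~\cite{FM} develop rewriting in Gray categories and use it to prove coherence for pseudomonoids, pseudoadjunctions and self-dualities. Their result for Frobenius pseudomonoids depends on a termination conjecture. Our Lemma~\ref{lem:plain} is a small instance of their method, in a fragment where termination is evident. Demirdilek, Reiher and Schweigert~\cite{DRS} prove a different coherence theorem, for linearly distributive categories and Frobenius functors without units.

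Several of our ingredients are classical. Proving coherence through a chosen isomorphism to a normal form goes back to Mac Lane~\cite{MacLane}, and defining that isomorphism by recursion is in the spirit of Beylin and Dybjer~\cite{BD}. Units are treated in a separate stage in~\cite{MacLane} and~\cite{Verdon}. The last step of Proposition~\ref{prop:value} adapts Kelly's method~\cite{Kelly} for deriving the redundant unit axioms. The parallel between $u$ and $\cupp$ is suggested by Lauda's thickened diagrams~\cite{Lauda}, in which the unit is drawn as a cup. Lemma~\ref{lem:normal} is an easy relative of the normal form theorems for Frobenius monoids~\cite{Abrams,DP,MR}.

\section{Coherence for Frobenius pseudomonoids}

\subsection{Overview}

We follow the convention of~\cite{DV} that $\FF$ is semistrict, with generators at distinct heights; see~\cite{Bartlett,SP} for why this loses no generality. Thus a 1-morphism, or \emph{diagram}, is a word in padded generators $1^a\bx g\bx1^b$. In $XZ$ the diagram $X$ is drawn above $Z$, with inputs at the bottom. We omit the padding when positions are clear.

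Two diagrams standing side by side can exchange heights by an invertible \emph{interchanger}. We use the axioms of a semistrict monoidal bicategory in the following form. Interchangers are natural in both diagrams. The interchanger with a composite is the composite of the interchangers with its factors, and is trivial for an identity. Two 2-morphisms acting at disjoint heights commute. Every 2-morphism is a composite of padded and whiskered generating 2-morphisms, interchangers of two generators, and their inverses.

Section~\ref{sec:plain} treats $m$ and $f$. Section~\ref{sec:cancel} shows that a unit or cup can be cancelled canonically, and Section~\ref{sec:coh} deduces the theorem. All equalities of 2-morphisms are equalities in $\FF$.

\subsection{Definitions}

\begin{definition}
A diagram $X$ is \emph{admissible} if every component of its graph is a tree that meets the boundary. Its \emph{partition} $\pi(X)$ is the partition of the boundary points into components.
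\end{definition}

We use three elementary facts without further comment.
\begin{itemize}
\item Admissibility and the partition are invariant under 2-morphisms. Indeed an interchanger leaves the graph unchanged, and each of $\alpha,\lambda,\rho,\mu,\nu$ replaces a tree by a tree with the same boundary.
\item If $XZ$ is admissible and has no outputs, then $X$ is admissible.
\item Suppose $X$ has at most one output. Order its inputs from left to right and put the output last. By planarity $\pi(X)$ is \emph{noncrossing}: there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another.
\end{itemize}

\begin{definition}
A diagram is \emph{plain} if it uses only $m$ and $f$, and \emph{cup-free} if it uses only $m$, $f$ and $u$. A 2-morphism is \emph{plain}, or \emph{cup-free}, if it can be written as a composite of generating steps that passes only through diagrams of that kind.
\end{definition}

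\begin{lemma}[Bending]\label{lem:bend}
The functor $B(X)=(1^{n'}\bx e)(X\bx1)$, from diagrams $n\to n'+1$ to diagrams $n+1\to n'$, is faithful and preserves admissibility.
\end{lemma}
\begin{proof}
An interchanger followed by $\mu$ gives an isomorphism $(B(X)\bx1)(1^n\bx\cupp)\to X$, natural in $X$. Hence $B$ is faithful. On graphs, $B$ extends the last output wire to a new input and attaches a leaf to it.
\end{proof}

\subsection{Plain diagrams}\label{sec:plain}

\begin{lemma}[Coherence for plain diagrams]\label{lem:plain}
Parallel plain 2-morphisms are equal.
\end{lemma}
\begin{proof}
Rewrite pairs of consecutive generators by $\alpha^{-1}$, and by interchangers in the direction that lowers the left-hand generator. Each pair admits at most one such step. List, from the bottom up, the number of wires to the left of each generator. A step decreases this list lexicographically and preserves its length, so rewriting terminates.

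Two different steps from one diagram can be completed by further steps to a commutative polygon. If they act on disjoint pairs, they commute. If they overlap and one is an interchanger, then among the three generators involved, the one untouched by the other step stands beside the remaining two. Naturality of the interchanger then gives the polygon. If they overlap and both are $\alpha^{-1}$, the pentagon equation gives it.

By induction along the terminating order, as in Newman's lemma~\cite{Newman}, all maximal rewriting sequences from $W$ have the same target and the same composite $t_W$. So $t_{W'}\circ\theta=t_W$ for each step $\theta:W\to W'$. Therefore every plain 2-morphism $W\to W'$ equals $t_{W'}^{-1}\circ t_W$.
\end{proof}

The next lemma lets us factor diagrams by looking only at their partitions.

\begin{lemma}\label{lem:normal}
Consider diagrams with at most one output.
\begin{enumerate}
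\item[(a)] Every noncrossing partition of the boundary is the partition of an admissible cup-free diagram. This diagram can be taken plain unless the output is a block by itself.
\item[(b)] Two admissible cup-free diagrams with the same partition are related by a cup-free 2-morphism, which can be taken plain if both diagrams are plain.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\pi$ be a noncrossing partition in which no output is a block by itself. Call $f$ \emph{available} on an input that is a block by itself, and $m$ \emph{available} on two adjacent inputs in the same block. Unless $\pi$ is the partition of an identity, some generator $g$ is available. This is clear if every input is joined to the output. Otherwise, a block of least diameter among those without the output is an interval, and $f$ or $m$ is available on it. The condition $\pi(W'g)=\pi$ prescribes for $W'$ a partition of the same kind with one input fewer. By induction, $\pi$ is realized by a plain diagram.

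The plain case of (b) follows by the same induction, once we know that a plain $W$ with partition $\pi$ is related to some $W'g$ by a plain 2-morphism. If $g=f$, the input wire runs directly to an $f$, which we slide to the bottom. If $g=m$, we induct on the length of $W=W_1g_1$. There is nothing to prove if $g_1=g$. Otherwise the two inputs lead to adjacent inputs of $W_1$ in the same block, and by induction we may assume that $W_1$ begins with an $m$ on these. If $g_1$ touches neither input, we interchange it with this $m$. If it touches one, it is itself an $m$, and we apply $\alpha^{\pm1}$.

In an admissible cup-free diagram, the wire leaving a $u$ ends at an $m$ or at the output. Slide each $u$ up its wire, and in the first case cancel it by $\lambda$ or $\rho$. The result is plain, unless the output is a block by itself, in which case it is $uW_0$ with $W_0$ plain. Both statements now follow from the plain case.
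\end{proof}

For each noncrossing partition of a set of inputs, fix a plain diagram with no outputs realizing it. For admissible $X$ with no outputs, let $N(X)$ be the diagram chosen for $\pi(X)$.

\subsection{Cancellation}\label{sec:cancel}

From now on $z$ is either $u$ or $\cupp$, and $k$ is the number of its outputs, which we call its \emph{legs}. The following table fixes the rest of the notation in the two cases.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|ccc|ccc}
z&\text{\emph{old}}&\text{\emph{new}}&h&L&R&\ell&r&\beta\\\hline
u&\text{plain}&\text{cup-free}&m&m&m&\rho&\lambda&\alpha\\
\cupp&\text{cup-free}&\text{arbitrary}&e&e\bx1&1\bx e&\mu&\nu&\Sigma'
\end{array}
\]
In both cases we have 2-morphisms
\[
\ell:L(1\bx z)\to1,\qquad r:R(z\bx1)\to1,\qquad \beta:h(L\bx1)\to h(1\bx R),
\]
and $\beta$ is old. The triangle equation and the second swallowtail equation both read
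\begin{equation}\label{eq:key}
h(\ell\bx1)=h(1\bx r)\circ\beta(1\bx z\bx1).
\end{equation}
The notation is symmetric under left--right reflection, and we use mirror images of our arguments freely. Throughout this subsection we assume:
\begin{quote}
(H)\quad Parallel old 2-morphisms between admissible old diagrams with no outputs are equal.
\end{quote}
By (H) and Lemma~\ref{lem:normal}, an admissible old $W$ with no outputs has exactly one old 2-morphism to $N(W)$.

For an old diagram $x$ with one output, put $L_x=L(x\bx1^k)$. Define
\[
\ell_x:\ L_x\,z=L\,x\,z\longrightarrow L\,z\,x\longrightarrow x
\]
to be an interchanger followed by $\ell$. Define $R_x=R(1^k\bx x)$ and $r_x:R_xz\to x$ symmetrically. The output of $L_x$ is always connected to its last input.

\begin{definition}
Let $W$ be old with no outputs, and let $z$ be placed below it so that $Wz$ is admissible. A \emph{left cancellation} of $z$ in $W$ is a triple $(V,x,\iota)$, where $V$ and $x$ are old diagrams and $\iota:W\to VL_x$ is an old 2-morphism, such that the last $k$ inputs of $L_x$ are the legs of $z$. Its \emph{value} is the composite
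\[
Wz\xrightarrow{\ \iota z\ }VL_xz\xrightarrow{\ V\ell_x\ }Vx\xrightarrow{\ \text{old}\ }N(Wz).
\]
\emph{Right cancellations} are defined in the same way using $R_x$ and $r_x$.
\end{definition}

\begin{example}
Let $W$ have six inputs, with a cup feeding inputs $3$ and $4$. If its blocks are $\{1,3\},\{2\},\{4,6\},\{5\}$, there is a left cancellation with $x=1\bx f$ and a right cancellation with $x=f\bx1$. If its blocks are $\{1,3,6\},\{2\},\{4,5\}$, there is a right cancellation with $x=1$, and no left cancellation.
\end{example}

\begin{lemma}\label{lem:exist}
Let $W$ be old with no outputs.
\begin{enumerate}
\item[(a)] If $Wz$ is admissible, then $z$ has a cancellation in $W$.
\item[(b)] If two copies of $z$ stand side by side below $W$ and the composite is admissible, then one of them has a cancellation in $W$ whose $L_x$ or $R_x$ receives no leg of the other.
\end{enumerate}
\end{lemma}
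\begin{proof}
Let $p$ and $q$ be the first and last legs of $z$, regarded as inputs of $W$. We use the following criterion and its mirror image.
\begin{quote}
Let $s$ lie in the block of $p$. Suppose that $s<p$ if $z=u$, and that this block is contained in $[s,p]$ if $z=\cupp$. Then there is a left cancellation in which $x$ has the inputs $s,\dots,p-1$.
\end{quote}
To prove it, note that every other block lies inside $[s,p]$ or avoids it. By Lemma~\ref{lem:normal}(a), choose $x$ realizing the restriction of $\pi(W)$ to $[s,p]$, with $p$ read as the output. Choose $V$ realizing the restriction to the complement of $[s,q-1]$. Then $VL_x$ has the same partition as $W$, and Lemma~\ref{lem:normal}(b) provides $\iota$.

(a) If $z=u$, the block of $p$ is not $\{p\}$, since every component of $Wz$ meets the boundary. If $z=\cupp$, then $p$ and $q=p+1$ lie in different blocks, since $Wz$ is acyclic. These blocks do not cross, so $p$ is greatest in its block or $q$ is least in its block. In each case the criterion applies on some side.

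(b) Let the two copies have extreme legs $p\le q$ and $p'\le q'$, with $q<p'$. We are done if the criterion cancels the first copy to the left or the second to the right. Otherwise, by the proof of (a), $q$ is least in its block $D$ and $p'$ is greatest in its block $E$. If $\max D<p'$ or $\min E>q$, the criterion again gives what we need. So suppose $\min E\le q<p'\le\max D$. As blocks do not cross, $D=E$, and this block has extremes $q$ and $p'$.

If $z=u$, admissibility forces a third element of $D$ between $q$ and $p'$, and we apply the criterion to it. If $z=\cupp$, the block of $p$ differs from $D$ and has an element greater than $p$. That element is at least $q'$, or the block would cross $D$. Likewise the block of $q'$ has an element at most $p$. So $p$ and $q'$ lie in one block, and the two cups form a cycle through this block and $D$. This contradicts admissibility.
\end{proof}

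\begin{proposition}[Cancellation is canonical]\label{prop:value}
All cancellations of $z$ in $W$ have the same value.
\end{proposition}
\begin{proof}
\emph{Step 1: two left cancellations $(V,x,\iota)$ and $(V',x,\iota')$ with the same $x$.} Both $\pi(V)$ and $\pi(V')$ are the restriction of $\pi(W)$ to the last leg and the inputs outside $L_x$. So there is an old $\kappa:V\to V'$, and $\iota'=\kappa L_x\circ\iota$ by (H). Since $\kappa$ and $\ell_x$ act at disjoint heights, they commute, and the values agree by (H).

\smallskip
\emph{Step 2: a left cancellation using $x$ and a right cancellation using $y$.} Let $U$ realize the restriction of $\pi(W)$ to the inputs outside $L_x$ and $R_y$, together with the leg if $z=u$. Comparing partitions gives an old 2-morphism
\[
W\to U\,h(L\bx1)\,x\,y,
\]
where $x$ and $y$ stand on either side of the legs. Interchanging $y$ up past $L_x$ turns this into a left cancellation using $x$. Applying $\beta$ and interchanging $x$ up past $R$ turns it into a right cancellation using $y$. By Step~1 and its mirror image, it suffices to compare these two. By naturality of interchangers, both values have the form
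\[
Wz\longrightarrow U\,h(L\bx1)\,x\,y\,z\longrightarrow U\,h(L\bx1)\,z\,x\,y\longrightarrow U\,h\,x\,y\xrightarrow{\ \text{old}\ }N(Wz).
\]
The second arrow interchanges $z$ past $y$ and $x$. The third is the left side of \eqref{eq:key} for the left cancellation, and the right side of \eqref{eq:key} for the right cancellation. So the values agree.

\smallskip
\emph{Step 3: two left cancellations $(V,x,\iota)$ and $(V',x',\iota')$.} Assume that $x'$ has at least as many inputs as $x$. Let $y$ realize the restriction of $\pi(L_{x'})$ to the output, the last leg, and the inputs outside $L_x$. Feed $L_x$ into the last input of $y$. Both $yL_x$ and $L_{x'}$ partition their inputs as $W$ does, and join the output to the last leg. So there is an old $\kappa:L_{x'}\to yL_x$. It follows that $x'\cong L_{x'}z\cong yL_xz\cong yx$, so there is also an old $\kappa':yx\to x'$. We claim that
\begin{equation}\label{eq:kelly}
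\ell_{x'}=\kappa'\circ y\ell_x\circ\kappa z.
\end{equation}
Apply $B$ to both sides and follow with the old 2-morphism $B(x')\to N(B(x'))$. We obtain the values of two left cancellations of $z$ in $B(L_{x'})=e(L_{x'}\bx1)$, namely $(e,x',\mathrm{id})$ and $(B(y),x,B(\kappa))$. This diagram also has a right cancellation, by the criterion in Lemma~\ref{lem:exist}: the last leg is joined to the new input on its right, and to no other input if $z=\cupp$. By Step~2 the two values are equal. Since $B$ is faithful, \eqref{eq:kelly} follows.

Whiskering \eqref{eq:kelly} with $V'$ shows that $(V',x',\iota')$ has the same value as $(V'y,\,x,\,V'\kappa\circ\iota')$. By Step~1, this is the value of $(V,x,\iota)$. Two right cancellations are compared by the mirror argument.
\end{proof}

\subsection{Coherence}\label{sec:coh}

\begin{proposition}[From old to new]\label{prop:extend}
If \textup{(H)} holds, then parallel new 2-morphisms between admissible new diagrams with no outputs are equal.
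\end{proposition}
\begin{proof}
For each admissible new $X$ with no outputs we define $c_X:X\to N(X)$ by recursion on length. For the empty diagram it is the identity. For a padded generator $g$, let $c_{Xg}$ be
\[
Xg\xrightarrow{\ c_Xg\ }N(X)\,g\longrightarrow N(Xg).
\]
The second arrow is the unique old 2-morphism if $g$ is old, and the common value of all cancellations if $g=z$. Call $P:X\to Y$ \emph{good} if $c_Y\circ P=c_X$. Parallel good 2-morphisms are equal, so it suffices to show that every new 2-morphism between such diagrams is good. We start with four observations.
\begin{enumerate}
\item Good 2-morphisms are closed under composites and inverses. If $P:X\to Y$ is good and $XZ$ is admissible, then $PZ$ is good, by the recursion defining $c$.
\item If $W$ is old then so is $c_W$. Hence old 2-morphisms are good by (H). Also $c_{N(X)}=\mathrm{id}$, so $c_X$ is good.
\item For any left cancellation $(V,x,\iota)$ in $W$, the 2-morphism $V\ell_x\circ\iota z$ is good, and similarly on the right. Indeed $c_{Wz}$ is the value of a cancellation in $W$, obtained from one in $N(W)$ by composing with $c_W$. So Proposition~\ref{prop:value} applies.
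\item Call $\theta:S\to T$ \emph{safe} if $X\theta Z$ is good whenever $XSZ$ is admissible with no outputs. To show that $\theta$ is safe, it is enough to consider old $X$ and an identity $Z$. This follows from (1), (2) and the equation $c_XT\circ X\theta=N(X)\theta\circ c_XS$.
\end{enumerate}
Thus all old 2-morphisms, and all $\ell_x$ and $r_x$, are safe with any padding. This includes $\ell=\ell_1$ and $r=r_1$. It remains to treat an interchanger $\sigma:gz\to zg$ between $z$ and a generator $g$.

Let $W$ be old, with $Wgz$ admissible; we must show that $W\sigma$ is good. Choose a cancellation of $z$ in $W$, say a left one. By (1) and (2) we may assume $W=VL_x$. If $g$ stands beside $L_x$, naturality of the interchanger with respect to $\ell_x$ gives a commutative diagram
\begin{equation}\label{eq:beside}
\begin{tikzcd}[column sep=large]
V\,g\,L_x\,z\ar[r,"\sim"]\ar[d,"Vg\ell_x"']&V\,L_x\,g\,z\ar[r,"W\sigma"]&V\,L_x\,z\,g\ar[d,"V\ell_xg"]\\
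V\,g\,x\ar[rr,"\sim"]&&V\,x\,g
\end{tikzcd}
\end{equation}
in which the arrows marked $\sim$ interchange $g$ with an old diagram. The vertical arrows are good.

Suppose first that $g$ is old. If it stands beside $L_x$, the marked arrows in \eqref{eq:beside} are safe, so $W\sigma$ is good. Otherwise, because $g$ has at most one output, it lies below $x$. (This includes an $f$ between $x$ and the legs.) Then $L_xg=L_{xg}$, and
\[
V\ell_{xg}=V\ell_xg\circ W\sigma .
\]
So $W\sigma$ is again good. We conclude that the interchanger of $z$ with any old diagram is safe.

Now suppose that $g$ is a second copy of $z$. By Lemma~\ref{lem:exist}(b) we can choose the cancellation so that $g$ stands beside it, after exchanging the roles of the two copies and inverting $\sigma$ if necessary. The marked arrows in \eqref{eq:beside} are good by the previous paragraph. Hence so is $W\sigma$.
\end{proof}

We can now prove the theorem.

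\begin{restated}
If $X$ is an admissible 1-morphism of $\FF$, then any two 2-morphisms $P,Q:X\to Y$ are equal.
\end{restated}
\begin{proof}
By repeated use of Lemma~\ref{lem:bend}, we may assume that $X$ has no outputs. Lemma~\ref{lem:plain} gives (H) for $z=u$. The conclusion of Proposition~\ref{prop:extend} for $z=u$ is exactly (H) for $z=\cupp$. Its conclusion for $z=\cupp$ gives $P=Q$.
\end{proof}

\subsection{Graphical calculus}

The proof also determines which admissible diagrams are isomorphic.

\begin{corollary}
Between two admissible diagrams of the same type there is exactly one 2-morphism if their partitions agree, and there is none otherwise.
\end{corollary}
\begin{proof}
Only existence remains to be shown. Bend all outputs of $X$ and $Y$ down to obtain $X'$ and $Y'$. If $\pi(X)=\pi(Y)$ then $N(X')=N(Y')$, and we have $c_{Y'}^{-1}\circ c_{X'}:X'\to Y'$. Bending back, as in the proof of Lemma~\ref{lem:bend}, gives $X\cong Y$.
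\end{proof}

So each component of an admissible diagram may be drawn as a single vertex without ambiguity. For connected diagrams, this is the fact that justifies the coherent vertices in the surface calculus of~\cite{DV}.

\end{document}
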